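\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bM}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\db}{\bar\partial_b}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Finiteness for CR Sasakian manifolds]{Finiteness and algebraicity for CR Sasakian manifolds with Ricci curvature bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that there are only finitely many contactomorphism types of closed CR Sasakian manifolds of a given dimension whose horizontal Ricci curvature and volume are bounded from below and whose sub-Riemannian diameter is bounded from above. Their Gromov-Hausdorff limits are homeomorphic to links of affine algebraic varieties. The Reeb flow may be irregular, and no upper curvature bound is needed.
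\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(\bM,\theta)$ is a closed connected CR Sasakian manifold of dimension $2n+1\ge3$. We write $\mathcal H=\ker\theta$ for the horizontal bundle, $J$ for its complex structure, $T$ for the Reeb vector field, $\phi_s$ for the flow of $T$, and $\mathcal R$ for the Ricci curvature of the Tanaka-Webster connection. The Levi metric $g=d\theta(\cdot,J\cdot)$ on $\mathcal H$ defines the sub-Riemannian distance $d$. It extends to the Riemannian metrics
\[
g_\tau=g+\tau^{-2}\,\theta\otimes\theta,\qquad\tau>0,
\]
with distances $d_\tau$ and balls $B_\tau(x,r)$. The Riemannian measure of $g_1$ is denoted by $\mu$.

Baudoin and Bonnefont \cite{BB} compared $d$ with $d_\tau$ globally when $\mathcal R\ge0$. With Garofalo and Munive \cite{BBGM} they treated arbitrary lower bounds and proved a Gromov precompactness theorem. This leads to two questions: how many manifolds does such a precompact class contain, and what are its limit spaces? We answer both in the absence of collapsing. For $K,D,v>0$, let $\mathcal M=\mathcal M(n,K,D,v)$ be the class defined by
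\[
\mathcal R\ge-Kg\ \text{ on }\mathcal H,\qquad\operatorname{diam}(\bM,d)\le D,\qquad\mu(\bM)\ge v.
\]

\begin{theorem}\label{finite}
The class $\mathcal M$ contains only finitely many contactomorphism types, and in particular only finitely many diffeomorphism types.
\end{theorem}

This rests on a uniform embedding theorem. Say that a function has \emph{weight} $\nu$ if $Tf=i\nu f$. Let $H_\nu$ be the space of CR functions of weight $\nu$, and $H_I=\bigoplus_{\nu\in I}H_\nu$. Put $\mathcal S_\lambda=\sum_j|f_j|^2$, where $(f_j)$ is an $L^2(\mu)$-orthonormal basis of $H_{[0,\lambda]}$.

\begin{theorem}\label{embed}
There are constants $C$ and $\Lambda$, depending only on $n,K,D,v$, such that the following holds for every $\bM\in\mathcal M$.
\begin{enumerate}
\item For $x\in\bM$ and $\lambda\ge1$, $\ C^{-1}\lambda^{n+1}\le\mathcal S_\lambda(x)\le C\lambda^{n+1}$.
\item The algebra $\bigoplus_\nu H_\nu$ is generated by $H_{(0,\Lambda]}$.
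\item A basis of $H_{(0,\Lambda]}$ embeds $\bM$ as a CR hypersurface in an affine variety $Y\subset\C^N$ of dimension $n+1$, smooth outside the origin, with $N\le C$ and $\deg Y\le C$. Moreover, $\bM$ is contactomorphic to $Y\cap\mathbb S^{2N-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{limit}
Let $Z$ be a Gromov-Hausdorff limit of manifolds of $\mathcal M$ endowed with their sub-Riemannian distances. Then $Z$ is homeomorphic to $Y\cap\mathbb S^{2N-1}$, where $Y\subset\C^N$ is an irreducible affine variety of dimension $n+1$ which is normal outside the origin. Along a subsequence, the Reeb flows converge to the restriction of a linear flow $\operatorname{diag}(e^{i\lambda_1s},\dots,e^{i\lambda_Ns})$ with all $\lambda_j>0$. In particular, $Z$ is a finite polyhedron.
\end{theorem}

None of the three bounds can be dropped from Theorem \ref{finite}. For $n=1$ this is shown by the lens spaces $\mathbb S^3/\mathbb Z_m$, by circle bundles over hyperbolic surfaces of growing genus, and by circle bundles over a round sphere with many small handles attached. If $\mathcal R$ has a positive lower bound, the diameter bound follows from Myers' theorem and Theorem \ref{BBGM} below.

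The Riemannian analogues are false: under the corresponding bounds, Betti numbers may be unbounded \cite{Pe} and limits may have infinite topological type \cite{Me}. The closest earlier work concerns polarized K\"ahler manifolds. Following ideas of Tian \cite{Ti}, Donaldson and Sun \cite{DS} proved the algebraicity of limits under two-sided Ricci bounds, and Liu and Sz\'ekelyhidi \cite{LS} obtained algebraicity and finiteness under a lower bound. In our setting this corresponds to a free circle action. In general the Reeb orbits are not closed, and there is neither a quotient manifold nor a polarizing line bundle.

For general Sasakian manifolds, embedding theorems for a single manifold are in \cite{OV,vC}, compactness theorems under stronger curvature hypotheses are in \cite{CDR}, and the method of \cite{DS} is applied along the Sasaki-Ricci flow in \cite{CHLW}. The boundedness of K-semistable Fano cones of volume bounded from below, which include the cones over Sasaki-Einstein manifolds, is due to Xu and Zhuang \cite{XZ}. I know of no earlier finiteness theorem for general Sasakian manifolds under only a lower Ricci bound.

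Our construction of peak functions follows the plan of \cite{DS,LS}, and takes from \cite{LS} the holomorphic charts, the limiting potentials and the cut-off functions. The new input is sub-Riemannian. A monotonicity of volumes in $\tau$ yields a converse to the distance estimate of \cite{BB}. This converse provides K\"ahler quotients of definite size near every point, and it forces the holonomy obstruction of \cite{DS} to vanish on them. A Poincar\'e series along the Reeb flow then takes the place of the line bundle.

\section{Volume and distance estimates}

\subsection{Comparison theorems and K\"ahler limit spaces}

We collect here the results that we quote. The Riemannian measure of $g_\tau$ is $\mu/\tau$, and by O'Neill's formulas (see \cite{BG}) its Ricci curvature is given, for $\xi\in\mathcal H$, by
\begin{equation}\label{ric}
\operatorname{Ric}_\tau(\xi+aT,\xi+aT)=\mathcal R(\xi,\xi)-\frac{|\xi|^2}{2\tau^2}+\frac{na^2}{2\tau^4}.
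\end{equation}
Replacing $\theta$ by $\theta/\tau^2$ replaces $d,T,\mu,g_1$ by $d/\tau$, $\tau^2T$, $\tau^{-2n-2}\mu$, $\tau^{-2}g_\tau$. We may therefore assume $K=1$.

\begin{theorem}[\cite{BB,BBGM}]\label{BBGM}
If $\mathcal R\ge-g$, then $d_1\le d\le C_n\max\{d_1,\sqrt{d_1}\}$.
\end{theorem}

We set $d^c=i(\bar\partial-\partial)$. On a K\"ahler manifold of complex dimension $n$, a potential $\varphi$ with $dd^c\varphi=\omega$ satisfies $\Delta\varphi=n$. By the Cheng-Yau estimate, if $\operatorname{Ric}\ge-1$, $r\le1$ and $\Delta u$ is constant on a relatively compact ball $B(p,2r)$, then
\begin{equation}\label{CY}
|\nabla u|\le C_n\big(r^{-1}\operatorname{osc}_{B(p,2r)}u+r|\Delta u|\big)\quad\text{on }B(p,r).
\end{equation}

For non collapsed limits of manifolds with Ricci curvature bounded from below, volumes converge and tangent cones are metric cones \cite{CC2}. These results, like the next one, are local and only require the balls involved to be relatively compact.

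\begin{theorem}\label{kahler}
Let $(X_k,\omega_k,x_k)$ be K\"ahler manifolds of complex dimension $n$ such that $B(x_k,R_k)$ is relatively compact for some $R_k\to\infty$, $\operatorname{Ric}\ge-o(1)$, and $\inf_k\vol B(x_k,1)>0$. Suppose that they converge to a metric cone $(V,o)$, and let $\varrho=d(o,\cdot)$.
\begin{enumerate}
\item[(a)] For every $R$ there are smooth functions $b_k$ on $B(x_k,R)$ such that $b_k\to\varrho^2/4$ uniformly and $\int|dd^cb_k-\omega_k|^2\to0$.
\item[(b)] For small $\ve_n>0$, the set $V^\circ$ where the volume density exceeds $1-\ve_n$ is open and invariant under dilations. Its complement $\Sigma$ satisfies
\[
\vol\{z\in B(o,R):d(z,\Sigma)<\beta\}\le C_R\,\beta^2.
\]
\item[(c)] Every point of $V^\circ$ has a neighborhood $U\subset V^\circ$ with the following property. Along a subsequence there are open sets $U_k\subset X_k$ and uniformly Lipschitz biholomorphisms $\zeta_k$ from $U_k$ onto a Euclidean ball $\mathbb B$, with equicontinuous inverses, which converge to a homeomorphism $\zeta:U\to\mathbb B$. On $U_k$ we have $\omega_k=dd^c\varphi_k$, with $\varphi_k$ uniformly bounded.
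\end{enumerate}
\end{theorem}

Part (a) is the Hessian estimate of \cite{CC1}, and (b) is proved in \cite{CJN}. Part (c) is \cite[Theorem 1.4]{LS}; the equicontinuity of the inverses comes from the canonical Reifenberg theorem of \cite{CJN}.

\subsection{A converse distance estimate and flow boxes}

We call $\bM$ \emph{$v_0$-non collapsed} if $\mathcal R\ge-g$ and $\mu(B_1(x,1))\ge v_0$ for all $x$. By \eqref{ric} and the Bishop-Gromov inequality, the members of $\mathcal M$ have this property for some $v_0(n,D,v)>0$. Until the end of Section \ref{S:CR}, $\bM$ is $v_0$-non collapsed, and $c,C$ denote positive constants depending only on $n$ and $v_0$.

The first identity below expresses that $g_\tau$ is a Cheeger deformation \cite{Ch} of the sub-Riemannian metric.

\begin{lemma}\label{mono}
For $\tau>0$,
\begin{equation}\label{cheeger}
d_\tau(x,y)^2=\min_{a\in\R}\big\{d(\phi_ax,y)^2+a^2/\tau^2\big\}.
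\end{equation}
If $\tau\le1$, then $\mu(B_\tau(x,r))\ge\tau\,\mu(B_1(x,r))$ for every $r>0$.
\end{lemma}

\begin{proof}
Every curve on $[0,1]$ is uniquely of the form $\phi_{a(t)}\gamma(t)$ with $\gamma$ horizontal and $a(0)=0$. Its $g_\tau$-energy is the energy of $\gamma$ plus $\tau^{-2}\int\dot a^2$. Minimizing gives \eqref{cheeger}.

Let $A_\tau(y)=\{s:\phi_sy\in B_\tau(x,r)\}$. By \eqref{cheeger}, this is the union over $b\in\R$ of the open intervals of center $b$ and half-length $\tau h(b)$, where $h(b)=(r^2-d(x,\phi_by)^2)_+^{1/2}\le r$. Dilating each interval of a family by $1/\tau$ about its center multiplies the measure of the union by at most $1/\tau$. Indeed, each dilated interval lies in the dilate of the component of the union which contains it. Hence
\[
|A_1(y)\cap[-L,L]|\le\tau^{-1}|A_\tau(y)\cap[-L-2r,L+2r]|.
\]
Since the flow preserves $\mu$, integration in $y$ gives $2L\,\mu(B_1(x,r))\le\tau^{-1}(2L+4r)\,\mu(B_\tau(x,r))$. Let $L\to\infty$.
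\end{proof}

For $\tau\le1$ we have $\operatorname{Ric}_\tau\ge-2\tau^{-2}g_\tau$. The lemma and the Bishop-Gromov inequality therefore give, for $0<r,\tau\le1$,
\begin{equation}\label{vol}
\mu(B_\tau(x,r))\ge c\,\tau r^{2n+1},\qquad\mu(B_\tau(x,3\tau))\le C\tau^{2n+2}.
\end{equation}
In particular, \emph{all the rescalings $(\bM,\theta/\tau^2)$ with $\tau\le1$ are $c$-non collapsed.}

Theorem \ref{BBGM} gives $d(x,\phi_sx)\le C\sqrt{|s|}$ for $|s|\le1$. We now prove the reverse inequality.

\begin{proposition}\label{reverse}
There is $\delta_0(n,v_0)>0$ such that $d(x,\phi_sx)\ge c\sqrt{|s|}$ for all $x\in\bM$ and $|s|\le\delta_0$.
\end{proposition}

\begin{proof}
Let $0<s\le1$, $\ell=d(x,\phi_sx)$, $r=\sqrt s$ and $\tau=\min\{1,s/\ell\}$. If $y\in B_\tau(x,r)$, then $d(\phi_ax,y)<r$ for some $|a|<\tau r$. Write $a=ms+b$ with $m\in\mathbb Z$, $|m|\le|a|/s$ and $|b|\le s$. Then
\[
d(\phi_ax,\phi_bx)\le|m|\ell\le r,\qquad d_r(\phi_bx,x)\le|b|/r\le r.
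\]
Thus $B_\tau(x,r)\subset B_r(x,3r)$, and \eqref{vol} yields $\tau\le C\sqrt s$. For small $s$ this forces $\tau=s/\ell$, so that $\ell\ge\sqrt s/C$.
\end{proof}

A hypersurface $X\subset\bM$ transverse to $T$ inherits a K\"ahler metric from $(\mathcal H,g,J)$. Its K\"ahler form is $\omega=d\alpha$, where $\alpha=\theta|_X$, and its Ricci curvature is $\mathcal R$. The map
\[
\Xi:(X\times\R,\ ds+\alpha)\to(\bM,\theta),\qquad\Xi(p,s)=\phi_sp,
\]
is a local isomorphism of Sasakian manifolds.

\begin{proposition}\label{box}
There are $\delta,r_0>0$, depending only on $n$ and $v_0$, such that every $x\in\bM$ lies on a transverse hypersurface $X$ with the following properties.
\begin{enumerate}
\item $\Xi$ is injective on $X\times(-\delta,\delta)$, and $|\alpha|\le C$.
\item For $r\le r_0$, the ball $B_X(x,r)$ is relatively compact and has volume at least $cr^{2n}$.
\item Every loop $\gamma$ in $X$ of length $\ell\le r_0$ satisfies $|\int_\gamma\alpha|\le C\ell^2$.
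\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta_1=\delta_0/2$. By \eqref{cheeger} and Proposition \ref{reverse}, $d_1(x,\phi_sx)\ge c_0|s|$ for $|s|\le\delta_1$, with $c_0=c_0(n,v_0)\le1$. Let $\beta=\delta_1/40$ and $\rho=c_0\beta/4$. Choose a smooth $\psi:\bM\to[0,1]$ equal to $1$ on $B_1(x,2\rho)$, supported in $B_1(x,3\rho)$, with $|\nabla\psi|\le2/\rho$. On $\mathcal O=\bigcup_{|b|<10\beta}\phi_bB_1(x,\rho)$ define
\[
t(y)=\int_{-20\beta}^{20\beta}a\,\psi(\phi_{-a}y)\,da\ \Big/\int_{-20\beta}^{20\beta}\psi(\phi_{-a}y)\,da.
\]
Let $y\in\phi_bB_1(x,\rho)$ with $|b|<10\beta$. If $|a|\le20\beta$ and $\psi(\phi_{-a}y)\ne0$, then $d_1(x,\phi_{b-a}x)<4\rho$, so $|a-b|<\beta$. Also, $\psi(\phi_{-a}y)=1$ for $|a-b|\le\rho$. It follows that $t$ is smooth, $Tt=1$, $|t(y)-b|\le\beta$ and $|\nabla t|\le C$.

Let $X=\{t=t(x)\}$ and $\delta=5\beta$. Points of $X$ have $|b|\le2\beta$. So for $p\in X$ and $|s|<\delta$ we have $\phi_sp\in\mathcal O$ and $t(\phi_sp)=t(x)+s$. This gives (1), because $\alpha=\theta-dt$. The image of $X\times(-\delta,\delta)$ contains $B_1(x,\rho)$, and projects to $X$ by a Riemannian submersion.

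Take $r_0<\rho$ so small that $r_0\sup|\alpha|<\delta$. For $r\le r_0$, lifting curves horizontally shows that $B_X(x,r)$ is the projection of $B_1(x,r)$. Since $B_1(x,r)\subset\Xi(B_X(x,r)\times(-Cr,Cr))$, we obtain (2). Finally, the horizontal lift of a loop as in (3) joins a point $p$ to $\phi_ap$, where $|a|=|\int_\gamma\alpha|<\delta\le\delta_0$. Proposition \ref{reverse} gives $\ell\ge c\sqrt{|a|}$.
\end{proof}

\section{Uniform estimates for CR functions}\label{S:CR}

\subsection{$L^2$ estimates and gradient bounds}

We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $\Delta_b$ for the sub-Laplacian. The Laplacian of $g_\tau$ is $\Delta_b+\tau^2T^2$, and it commutes with $T$, so $L^2(\mu)$ is the orthogonal sum of the weight spaces. A CR function satisfies $\Delta_bf=inTf$. Hence
\begin{equation}\label{eigen}
-\Delta_bf=n\nu f\qquad\text{for }f\in H_\nu.
\end{equation}
In particular $H_\nu=0$ for $\nu<0$, and $H_0=\C$. The next lemma is the Kodaira vanishing theorem in its CR form; see \cite{Ta}.

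\begin{lemma}\label{kodaira}
Assume $\mathcal R\ge-\kappa g$ with $\kappa>0$, and let $\nu\ge2\kappa$. If $\eta$ is a smooth $\db$-closed $(0,q)$-form of weight $\nu$ and $q\ge1$, then $\eta=\db\xi$ for a smooth $\xi$ of weight $\nu$ with $\|\xi\|^2\le\frac2\nu\|\eta\|^2$. Consequently, if $F\in W^{1,2}(\bM)$ has all its weights in $[a,b]$, where $a\ge2\kappa$, then
\[
\operatorname{dist}_{L^2}(F,H_{[a,b]})^2\le\tfrac2a\,\|\db F\|^2.
\]
\end{lemma}

\begin{proof}
On $X\times\R$, a form of weight $\nu$ is a form on $X$ with values in the trivial line bundle with connection $d-i\nu\alpha$, whose curvature form is $\nu\omega$. The Bochner-Kodaira identity is local. Integrated over $\bM$, it gives $\Box_b\ge q(\nu-\kappa)\ge\nu/2$ on $(0,q)$-forms of weight $\nu$. On such forms $\Box_b$ agrees with the elliptic operator $\Box_b-\mathcal L_T^2-\nu^2$, which commutes with $\mathcal L_T$. So $\Box_b$ is invertible on smooth forms of weight $\nu$, and we take $\xi=\db^*\Box_b^{-1}\eta$. For the last assertion, apply this to $\db$ of each weight component of $F$, and use orthogonality and density.
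\end{proof}

\begin{lemma}\label{upper}
If $\lambda\ge1$, $\tau=\lambda^{-1/2}$ and $f\in H_{[0,\lambda]}$, then
\[
|f|+\tau|df|_{g_\tau}\le C\lambda^{(n+1)/2}\|f\|.
\]
In particular $\mathcal S_\lambda\le C\lambda^{n+1}$.
\end{lemma}

\begin{proof}
By \eqref{eigen}, $f$ is a sum of eigenfunctions of the Laplacian of $g_\tau$ with eigenvalues at most $(n+1)\lambda$. So $f=P_{\tau^2}u$, where $P_t$ is the heat semigroup of $g_\tau$ and $\|u\|\le e^{n+1}\|f\|$. As $\operatorname{Ric}_\tau\ge-2\tau^{-2}g_\tau$, the estimates of Li and Yau \cite{LY} bound $|P_{\tau^2}u|+\tau|dP_{\tau^2}u|_{g_\tau}$ by $C\|u\|\,(\inf_x\mu(B_\tau(x,\tau)))^{-1/2}$. We conclude with \eqref{vol}.
\end{proof}

\subsection{Peak functions}

The following is the main estimate of the paper.

\begin{theorem}\label{peak}
Given $\lambda_*\ge1$ and $\ve>0$, there is $\lambda^*=\lambda^*(n,v_0,\lambda_*,\ve)$ with the following property. For every $x\in\bM$ there exist $\lambda\in[\lambda_*,\lambda^*]$ and $f\in H_{[\lambda,2\lambda]}$ such that
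\[
\|f\|^2\le C\lambda^{-n-1},\qquad|f(x)|\ge\tfrac12,\qquad|f|\le\tfrac14\ \text{ outside }B_1(x,\ve).
\]
The constant $C$ does not depend on $\lambda_*$ or $\ve$.
\end{theorem}

\begin{proof}
Suppose that the conclusion fails for $(\bM_k,x_k)$ with $\lambda^*=k$, and let $X_k$ be given by Proposition \ref{box}. A subsequence of the balls $B_{X_k}(x_k,r_0/2)$ has a non collapsed limit. Let $(V,o)$ be a tangent cone at its center. After passing to a further subsequence, there are $r_k\to0$, with $r_k^{-2}$ not exceeding the value of $\lambda^*$ attached to $\bM_k$, such that $(X_k,r_k^{-1}d_{X_k},x_k)\to(V,o)$. We shall construct $f$ with $\lambda=r_k^{-2}$ for large $k$, which is a contradiction.

Replace $\theta_k$ by $\theta_k/r_k^2$. Unless stated otherwise, everything now refers to the rescaled structures. They are $c$-non collapsed and satisfy $\mathcal R\ge-r_k^2g$. Moreover $|\alpha_k|\le C/r_k$, and $\Xi$ is injective on every slab $X_k\times I$ with $|I|\le\delta r_k^{-2}$. The inequalities in Proposition \ref{box} (2) and (3) are scale invariant. We use the notation of Theorem \ref{kahler}, and also write $\varrho$ for the distance to $x_k$ in $X_k$.

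\smallskip
\emph{Step 1: local CR functions.} Cover $V^\circ$ by countably many charts $U_a$ as in Theorem \ref{kahler}(c), and pass to a diagonal subsequence. By \eqref{CY} we may assume that the potentials $\varphi_{a,k}$ converge locally uniformly to a function $\varphi_a$. For a test form $\sigma$ of type $(n-1,n-1)$ on $\mathbb B$,
\[
\int_{\mathbb B}\big((\varphi_{a,k}-b_k)\circ\zeta_{a,k}^{-1}\big)\,dd^c\sigma=\int_{U_{a,k}}(\omega_k-dd^cb_k)\wedge\zeta_{a,k}^*\sigma\longrightarrow0,
\]
because the $\zeta_{a,k}$ are uniformly Lipschitz. Thus $u_a=(\varphi_a-\varrho^2/4)\circ\zeta_a^{-1}$ is pluriharmonic. After subtracting $u_a\circ\zeta_{a,k}$ from $\varphi_{a,k}$, we have
\begin{equation}\label{pot}
dd^c\varphi_{a,k}=\omega_k,\qquad\varphi_{a,k}\to\varrho^2/4\quad\text{locally uniformly on }U_a.
\end{equation}
Applying \eqref{CY} on small balls, we get $\limsup_k|\nabla\varphi_{a,k}|\le C_n$, locally uniformly on $U_a\cap B(o,1)$.

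As $U_{a,k}$ is simply connected, $\alpha_k-d^c\varphi_{a,k}=dh_{a,k}$ for a real function $h_{a,k}$. Normalized to vanish at the center of the chart, it is locally uniformly $O(1/r_k)$. On $U_{a,k}\times\R$ define
\[
w_{a,k}=s+h_{a,k}+i\varphi_{a,k}.
\]
Then $dw_{a,k}=\theta_k+2i\partial\varphi_{a,k}$, so $w_{a,k}$ is a CR function and $Tw_{a,k}=1$.

\smallskip
\emph{Step 2: vanishing of the periods.} We claim that, after adding real constants of size $O(1/r_k)$ to the $w_{a,k}$,
\begin{equation}\label{match}
w_{a,k}-w_{b,k}\to0\quad\text{locally uniformly on }U_a\cap U_b.
\end{equation}
The difference $w_{a,k}-w_{b,k}$ is a holomorphic function on an open subset of $X_k$, and its imaginary part tends to $0$. By \eqref{CY}, so does its gradient. On each component of $U_a\cap U_b$ it is therefore a real constant plus a term tending locally uniformly to $0$. These constants form a \v Cech $1$-cocycle on the manifold $V^\circ$ with values in the group
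\[
A=\{\text{real sequences which are }O(1/r_k)\}\big/\{\text{sequences tending to }0\}.
\]
We must show that it is a coboundary, or equivalently that its period $P(\gamma)\in A$ vanishes on every loop $\gamma$ in $V^\circ$. The period depends only on the free homotopy class, so we may take $\gamma$ rectifiable.

Assume first that $\gamma$ lies in $B(o,1)$ and has length $\ell$. Divide it into short arcs, each well inside one chart. Approximate it by a broken geodesic loop $\gamma_k$ in $X_k$ of length at most $\ell+o(1)$, and lift $\gamma_k$ horizontally to $X_k\times\R$. Add up the increments of the functions $\Re w_{a,k}$ along the lifted arcs. The sum is $-\int_{\gamma_k}\alpha_k\pm P(\gamma)_k+o(1)$. On horizontal curves $d\Re w_{a,k}=-d^c\varphi_{a,k}$, so the same sum is at most $C\ell+o(1)$ in absolute value. Proposition \ref{box}(3) now gives
\[
\limsup_k|P(\gamma)_k|\le C(\ell+\ell^2).
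\]
Any rectifiable loop in $V^\circ$ is homotopic in $V^\circ$ to its images under the dilations of the cone. These are arbitrarily short and close to $o$. So all periods vanish, which proves \eqref{match}.

\smallskip
\emph{Step 3: an almost CR function on $X_k\times\R$.} Fix once and for all $m\in C_c^\infty((1,2))$ with $\int m=1$, and put $G(w)=\int e^{i\nu w}m(\nu)\,d\nu$. This is an entire function with $G(0)=1$, and integration by parts gives
\begin{equation}\label{G}
|G(w)|+|G'(w)|\le C(1+|w|)^{-2}e^{-\Im w}\qquad\text{for }\Im w\ge-1.
\end{equation}

Let $\eta>0$, to be chosen in Step 5 in terms of $n$ and $v_0$. Take compact sets $\Sigma_k\subset X_k$ converging to $\Sigma\cap\bar B(o,R+2)$, and set $\chi_k=\psi_1(\varrho)\,\psi_2(d(\cdot,\Sigma_k))$. Here $\psi_1$ decreases linearly from $1$ to $0$ on $[R,R+1]$, and $\psi_2(t)$ increases from $0$ to $1$ on $[\beta^2,\beta]$, linearly in $\log t$. Both are constant outside these intervals, and the second factor is omitted if $\Sigma$ is empty. By Theorem \ref{kahler}(b) and volume convergence,
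\[
\limsup_k\int_{X_k}|\nabla\chi_k|^2e^{-\varrho^2/2}\le CR^{2n}e^{-R^2/2}+\frac{C_R}{|\log\beta|}.
\]
Choose $R$, and then $\beta$, so that this is at most $\eta^2$, and so that $\{\varrho<1,\ \chi_k<1\}$ has volume at most $\eta$ for large $k$.

The supports of the $\chi_k$ converge into a compact subset of $V^\circ$. We can thus find finitely many uniformly Lipschitz functions $\vartheta_{a,k}\ge0$, whose supports converge into compact subsets of the $U_a$, with sum $1$ near the support of $\chi_k$. Define
\[
F_k=\chi_k\sum_a\vartheta_{a,k}\,G(w_{a,k}).
\]
Over the support of $\vartheta_{b,k}$ we have
\[
\db F_k=\bar\partial\chi_k\sum_a\vartheta_{a,k}G(w_{a,k})+\chi_k\sum_a\bar\partial\vartheta_{a,k}\,\big(G(w_{a,k})-G(w_{b,k})\big).
\]
By \eqref{pot}, \eqref{match} and \eqref{G}, the norms in $L^2(X_k\times\R)$ satisfy
\[
\|F_k\|\le C+o(1),\qquad\|\db F_k\|\le C\eta+o(1).
\]

\smallskip
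\emph{Step 4: the Poincar\'e series.} Define on $\bM_k$
\[
\tilde F_k(y)=\sum_{\Xi(\hat y)=y}F_k(\hat y).
\]
Since $\Xi$ is injective on slabs of height one, \eqref{G} shows that this series converges in $W^{1,2}$ and may be differentiated term by term. Recall that $\Re w_{a,k}=s+O(1/r_k)$. So the slabs with $|s|\ge r_k^{-3/2}$ contribute $o(1)$ to the $L^2$ norms of $\tilde F_k$ and $\db\tilde F_k$. On the remaining slab $\{|s|\le r_k^{-3/2}\}$, the map $\Xi$ is injective. Therefore
\[
\|\tilde F_k\|\le C+o(1),\qquad\|\db\tilde F_k\|\le C\eta+o(1).
\]
If $u$ is a smooth function of weight $\nu\notin(1,2)$, then
\[
\int_{\bM_k}\tilde F_k\,\bar u=\int_{X_k}\bar u(p)\int_\R F_k(p,s)e^{-i\nu s}\,ds\,dp=0,
\]
by the choice of $G$. So all the weights of $\tilde F_k$ lie in $[1,2]$. By Lemmas \ref{kodaira} and \ref{upper}, its orthogonal projection $f_k$ onto $H_{[1,2]}$ satisfies, for large $k$,
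\begin{equation}\label{fk}
\|f_k\|\le C,\qquad\|f_k-\tilde F_k\|\le C\eta,\qquad|df_k|_{g_1}\le C.
\end{equation}
These constants do not depend on $\eta$.

\smallskip
\emph{Step 5: pointwise bounds.} Let $\kappa\in(0,1)$. Let $E$ be the set of points $(p,s)$ such that $\varrho(p)<\kappa$, $\chi_k(p)=1$, and $|\Re w_{a,k}(p,s)|\le\kappa$ for the first index $a$ with $\vartheta_{a,k}(p)>0$. Its measure is at least $2\kappa(c\kappa^{2n}-\eta)$. On $E$ we have $s=O(1/r_k)$ and $|F_k-1|\le C\kappa$. Choose $\kappa$ small, and then $\eta$ small, both in terms of $n$ and $v_0$. By \eqref{fk}, $|f_k|\ge3/4$ at some point of $\Xi(E)$. A horizontal curve of length less than $\kappa$ joins that point to a point $\phi_{s_k}x_k$ with $s_k=O(1/r_k)$. Hence $|f_k(\phi_{s_k}x_k)|\ge1/2$.

Let $\Omega_k=\Xi(\{\varrho\le R+1,\ |s|\le r_k^{-3/2}\})$. The $L^2$ norm of $f_k$ outside $\Omega_k$ is at most $C\eta+o(1)$. If $|f_k(y)|>1/4$, then $|f_k|>1/8$ on a ball $B_1(y,c)$, whose measure is bounded from below. For $\eta$ small this ball must meet $\Omega_k$.

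Now return to the original scale. The sets $\Omega_k$ contain $x_k$ and have $g_1$-diameter tending to $0$. The radii of the balls just considered also tend to $0$, and so do the times $r_k^2s_k$. For large $k$, the function $f_k\circ\phi_{r_k^2s_k}$ thus has all the required properties with $\lambda=r_k^{-2}$.
\end{proof}

\section{Uniform embeddings, finiteness and limit spaces}

From here on $\bM\in\mathcal M$, and the constants depend on $n,D,v$. By Bishop's inequality $\mu(\bM)\le C$, so Lemma \ref{upper} gives
\begin{equation}\label{weyl}
\dim H_{[0,\lambda]}\le C\lambda^{n+1},\qquad\lambda\ge1.
\end{equation}
The first positive eigenvalue of the Laplacian of $g_1$ is bounded from below. By \eqref{eigen}, every positive weight of a CR function is therefore at least $c$.

\subsection{Effective generation and the embedding theorem}

Theorem \ref{peak}, with $\lambda_*=\ve=1$, provides $\Lambda_0\ge1$ with the following property. If $f_1,\dots,f_{N_0}$ is an orthonormal basis of $H_{(0,\Lambda_0]}$ made of functions of weights $\lambda_1,\dots,\lambda_{N_0}$, then $\sum|f_j|^2\ge c$ on $\bM$. Put $\Lambda=(n+1)\Lambda_0+2$, and complete this basis to a basis $f_1,\dots,f_N$ of $H_{(0,\Lambda]}$ of the same kind.

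The next proof uses the Koszul complex method of H\"ormander \cite{Ho}. For the corresponding step in K\"ahler geometry, see \cite{Li}.

\begin{proposition}\label{division}
Every $u\in H_\nu$ is a linear combination of monomials of weight $\nu$ in $f_1,\dots,f_N$. For $\nu\le\lambda$, their degrees are at most $C\lambda$ and the coefficients are at most $C(\lambda)\|u\|$.
\end{proposition}

\begin{proof}
This is clear for $\nu\le\Lambda$. Since $\lambda_j\ge c$, it suffices by induction to write, for $\nu>\Lambda$,
\[
u=\sum_{j\le N_0}f_ju_j,\qquad u_j\in H_{\nu-\lambda_j},\quad\|u_j\|\le C\|u\|.
\]
Adjoin to the algebra of $(0,*)$-forms odd generators $e_1,\dots,e_{N_0}$, with $\db e_j=0$, and give $e_j$ the weight $\lambda_j$. Let $\iota$ be the odd derivation which vanishes on forms and satisfies $\iota e_j=f_j$. Then $\iota^2=0$ and $\iota\db=-\db\iota$, and both operators preserve the total weight.

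The element $\sigma=\sum\bar f_je_j/\sum|f_j|^2$ has total weight $0$. It satisfies $\iota\sigma=1$, hence $\iota\db\sigma=0$, and $|\sigma|+|\db\sigma|\le C$ by Lemma \ref{upper}. Set $\eta_p=u\,\sigma(\db\sigma)^p$. This is a $(0,p)$-form of degree $p+1$ in the $e_j$, with $\|\eta_p\|\le C\|u\|$, and
\[
\iota\eta_0=u,\qquad\db\eta_p=\iota\eta_{p+1},\qquad\eta_{n+1}=0.
\]
Starting from $\xi_{n+1}=0$, we solve successively
\[
\db\xi_p=\eta_p+\iota\xi_{p+1},\qquad p=n,\dots,1.
\]
The right-hand side is $\db$-closed by the identities above and the preceding equation. Its coefficients have weights at least $\nu-(n+1)\Lambda_0\ge2$. So Lemma \ref{kodaira} gives a solution of total weight $\nu$ with $\|\xi_p\|\le C\|u\|$. Finally, $\eta_0+\iota\xi_1=\sum u_je_j$ is $\db$-closed, and its image under $\iota$ is $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
The upper bound in (1) is in Lemma \ref{upper}. For the lower bound, recall that the structures $\theta/\tau^2$, $\tau\le1$, are uniformly non collapsed. Theorem \ref{peak} applied to them gives a constant $L\ge1$ and, for each $x$, a function $f\in H_{[0,L\tau^{-2}]}$ with $|f(x)|\ge1/2$ and $\|f\|^2\le C\tau^{2n+2}$. This proves the bound for $\lambda\ge L$. For $\lambda\le L$ we use $\mathcal S_\lambda\ge1/\mu(\bM)$. Part (2) follows from Proposition \ref{division}.

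The cone $\bM\times\R$, with last coordinate $y$, is a complex manifold in which $\bM\times\{0\}$ carries its given CR structure. The function $e^y$ is strictly plurisubharmonic, and each $f\in H_\nu$ extends to the holomorphic function $e^{\nu y}f$. Adding a vertex to the cone gives a normal affine variety with coordinate ring $\bigoplus_\nu H_\nu$; see \cite{OV,vC}. By (2), the map
\begin{equation}\label{Phi}
\Phi(x,y)=\big(e^{\lambda_1y}f_1(x),\dots,e^{\lambda_Ny}f_N(x)\big)
\end{equation}
is then a biholomorphism from $\bM\times\R$ onto $Y\setminus\{0\}$, where $Y\subset\C^N$ is an affine variety of dimension $n+1$.

By \eqref{weyl}, $N\le C$. The restrictions to $Y$ of the polynomials of degree at most $m$ form a subspace of $H_{[0,m\Lambda]}$, so their dimension is at most $Cm^{n+1}$. This dimension is asymptotic to $m^{n+1}\deg Y/(n+1)!$, whence $\deg Y\le C$.

For $t\in[0,1]$, the function $(1-t)e^y+t|\Phi|^2$ is strictly plurisubharmonic, has positive derivative in $y$, and goes from $0$ to $\infty$ on each line $\{x\}\times\R$. Its level sets at height $1$ are thus a smooth family of strictly pseudoconvex graphs over $\bM$. They join $\bM\times\{0\}$ to $\Phi^{-1}(\mathbb S^{2N-1})$, and Gray's stability theorem shows that these two are contactomorphic.
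\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{finite}]
We may fix $N$ and a bound $e$ for $\deg Y$. The variety $Y$ is the zero set of the polynomials of degree at most $e$ vanishing on it, and at each smooth point their differentials span the conormal space. This is the classical argument by generic projections onto hypersurfaces \cite{Mu}.

Let $m$ be the dimension of the space of polynomials of degree at most $e$ on $\C^N$. For an $m$-tuple $P$ of such polynomials, put $L_P=\{P=0\}\cap\mathbb S^{2N-1}$. Let $\mathcal P$ be the set of $P$ such that $L_P\ne\emptyset$ and, at every point of $L_P$,
\begin{itemize}
\item the set $\{P=0\}$ has complex dimension $n+1$;
\item $dP$ has rank $N-n-1$, and its kernel is transverse to the sphere.
\end{itemize}
The set $\mathcal P$ is semialgebraic. For $P\in\mathcal P$, the set $\{P=0\}$ is a complex manifold near $L_P$, and $L_P$ is a compact smooth strictly pseudoconvex hypersurface in it. By Theorem \ref{embed} and its proof, every $\bM\in\mathcal M$ is contactomorphic to such an $L_P$.

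By the theorem of Coste and Shiota \cite{CS}, the base of a semialgebraic family of smooth submanifolds of Euclidean space has a finite partition into connected smooth manifolds over each of which the family is smoothly trivial. Over such a piece of $\mathcal P$, the complex tangencies of $L_P$ form a smooth family of contact structures on a fixed closed manifold. By Gray's theorem they are all isomorphic.
\end{proof}

\subsection{Gromov-Hausdorff limits}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $(\bM_k,d)\to Z$. We pass to subsequences freely. By Theorem \ref{BBGM}, the distances $d_1$ converge to a distance on $Z$ which induces the same topology. The measures converge to a finite measure $\mathfrak m$, which has full support by Theorem \ref{BBGM} and \eqref{vol}.

We may assume that $N$ is constant, that the weights $\lambda_{j,k}$ converge to numbers $\lambda_j>0$, and, by Lemma \ref{upper}, that the $f_{j,k}$ converge uniformly to functions $f_j$ on $Z$. We have $\sum|f_j|^2\ge c$. Define $\Phi:Z\times\R\to\C^N\setminus\{0\}$ by \eqref{Phi}. Let $\mathcal A_\nu$ be the span of the monomials of weight $\nu$ in the $f_j$. Proposition \ref{division} and \eqref{weyl} imply:
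\begin{itemize}
\item[($*$)] every $L^2$-bounded sequence $u_k\in H_{[a,b]}(\bM_k)$ has a subsequence converging uniformly to an element of $\bigoplus_{\nu\in[a,b]}\mathcal A_\nu$.
\end{itemize}

\smallskip
\emph{Injectivity of $\Phi$.} Suppose $\Phi(z,y)=\Phi(z',y')$ with $t=y-y'\ge0$. Then $u(z)=e^{-\nu t}u(z')$ for every $u\in\mathcal A_\nu$. Take $x_k\to z$, and let $p_k$ be peak functions at $x_k$ given by Theorem \ref{peak}. Let $\tilde p_k$ be obtained from $p_k$ by multiplying its component of weight $\nu$ by $e^{-\nu t}$. By Lemma \ref{upper}, $|\tilde p_k|\le Ce^{-\lambda_*t}$. Applying ($*$) to the weight components, we find limits $p$ and $\tilde p$ with $p(z)=\tilde p(z')$. So $1/2\le Ce^{-\lambda_*t}$ for every $\lambda_*$, and $t=0$. Then $|p(z')|=|p(z)|\ge1/2$, so $d_1(z,z')\le\ve$. As $\ve$ is arbitrary, $z=z'$.

\smallskip
\emph{Algebraicity.} The set $Y=\Phi(Z\times\R)\cup\{0\}$ is the local Hausdorff limit of the varieties $Y_k$ of Theorem \ref{embed}. Their degrees are bounded. By the compactness of the Chow varieties, $Y$ is an algebraic set of pure dimension $n+1$. Its coordinate ring is $\mathcal A=\bigoplus_\nu\mathcal A_\nu$.

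Each curve $y\mapsto\Phi(z,y)$ meets the unit sphere exactly once. This defines a continuous bijection, hence a homeomorphism, from $Z$ onto $Y\cap\mathbb S^{2N-1}$. Since $f_{j,k}\circ\phi_s=e^{i\lambda_{j,k}s}f_{j,k}$ and $\Phi$ is injective, the Reeb flows converge to the stated linear flow. Compact semialgebraic sets are triangulable, so $Z$ is a finite polyhedron.

\smallskip
\emph{Irreducibility and normality.} As in \cite{DS}, we use the $L^2$ estimate to approximate bounded quotients. Let $q\in\mathcal A_{\nu'}$ and $p\in\mathcal A_{\nu+\nu'}$, with $\nu\ge3$, be such that $p/q$ is bounded on $\{q\ne0\}$. We claim that
\begin{equation}\label{quot}
\mathbf 1_{\{q\ne0\}}\,p/q\ \text{ agrees $\mathfrak m$-almost everywhere with an element of }\mathcal A_\nu.
\end{equation}
Let $p_k,q_k$ be given by the same polynomials in the $f_{j,k}$. For small $\beta>0$, put $\chi_k=\psi_2(|q_k|)$, with $\psi_2$ as in Step 3 above. In what follows, constants may depend on $p$ and $q$. On $\{|q_k|\ge\beta^2\}$ we have $Tq_k/q_k=i\nu'+o(1)$. Since $q_k$ is CR, it follows that $\Delta_b\log|q_k|=-n\nu'+o(1)$ there. Hence
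\[
\int|\nabla^{\mathcal H}\chi_k|^2\,d\mu=-\frac1{|\log\beta|}\int\chi_k\,\Delta_b\log|q_k|\,d\mu\le\frac C{|\log\beta|}.
\]
The functions $F_k=\chi_kp_k/q_k$ therefore satisfy
\[
\limsup_k\|\db F_k\|^2\le C/|\log\beta|,\qquad\|(T-i\nu)F_k\|\to0.
\]
By Lemma \ref{kodaira}, the distance from $F_k$ to $H_{[\nu-\beta,\nu+\beta]}$ is at most $C|\log\beta|^{-1/2}+o(1)$. The weights of $\mathcal A$ form a discrete set. So for small $\beta$, ($*$) shows that $\psi_2(|q|)\,p/q$ lies within $C|\log\beta|^{-1/2}$ of $\mathcal A_\nu$ in $L^2(\mathfrak m)$. As $\mathcal A_\nu$ is finite dimensional, letting $\beta\to0$ proves \eqref{quot}.

Apply \eqref{quot} to $p=f_j^mq$ with $m$ large. The $f_j$ have no common zero, so $\mathbf 1_{\{q\ne0\}}$ agrees almost everywhere with a continuous function. Since $Z$ is connected, every non zero homogeneous $q$ is thus non zero almost everywhere. It follows that $\mathcal A$ is a domain, that is, $Y$ is irreducible.

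The integral closure $\bar{\mathcal A}$ of this graded domain is graded. Its homogeneous elements are quotients $p/q$ of homogeneous elements of $\mathcal A$, and are bounded on $\{q\ne0\}\subset Z$ because they satisfy monic equations. By \eqref{quot}, $\bar{\mathcal A}_\nu=\mathcal A_\nu$ for $\nu\ge3$. So $\bar{\mathcal A}$ and $\mathcal A$ have the same localization at each $f_j$, and $Y\setminus\{0\}$ is normal.
\end{proof}

\end{document}
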